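\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\H}{\mathcal{H}}\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\bV}{\mathbb{V}}\newcommand{\bR}{\mathbb{R}}\newcommand{\bS}{\mathbb{S}}
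\newcommand{\Loc}{\mathsf{L}}
\newcommand{\id}{\mathsf{id}}\newcommand{\coh}{\mathsf{coh}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\udef}{\U\textsf{\upshape -def}}
\newcommand{\tinf}{\T\textsf{\upshape -inf}}
\newcommand{\xto}{\xrightarrow}

\begin{document}
\setlength{\baselineskip}{15pt}
\title[A short proof of Ogawa's localization theorem]{A short proof of Ogawa's localization theorem for generalized Hovey twin cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Ogawa showed that a generalized Hovey twin cotorsion pair in an extriangulated category identifies a Gabriel-Zisman localization with a subfactor, and that this property characterizes such pairs.
We give a short proof of the full statement.
We also reprove his two theorems on the heart of a cotorsion pair $(\S,\V)$ in a triangulated category.
Both are deduced from a test for a morphism to factor through $\S*\V$, without using the theory of hearts or of integral categories.
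\end{abstract}
\maketitle

\section*{Introduction}
Abelian categories arise from a triangulated category $\C$ both as subfactors and as localizations.
For a rigid object, the module category of its endomorphism ring was obtained in the first way by Iyama and Yoshino \cite{IY}, and in the second by Buan and Marsh \cite{BM1,BM2}.
The heart of a cotorsion pair \cite{Nak,AN} extends the first construction.
In another direction, Nakaoka and Palu \cite{NP} identified a subfactor with a localization for Hovey twin cotorsion pairs in extriangulated categories.

Ogawa \cite{Oga1} brought these results together.
He starts with a left cotorsion pair $(\S,\T)$ and a right cotorsion pair $(\U,\V)$ such that $\S\subseteq\U$, $\V\subseteq\T$ and $\S\cap\T=\U\cap\V=:\I$.
They determine a reflection $L$ of $\C/\I$ onto $\T/\I$, a coreflection $R$ onto $\U/\I$, and a class $\bV$ of morphisms of $\C$.
The two pairs form a \emph{generalized Hovey twin cotorsion pair} (gHTCP) when $LR\cong RL$.
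Our purpose is to simplify the proof of his main theorem.

\begin{mainthm}[Theorem \ref{thm:main}]\label{A}
The pair $((\S,\T),(\U,\V))$ is a gHTCP if and only if $LR$ and $RL$ take values in $(\T\cap\U)/\I$ and the localization functor induces an equivalence
\[
\Phi:\frac{\T\cap\U}{\S\cap\V}\xto{\sim}\C[\bV^{-1}].
\]
\end{mainthm}

Theorem \ref{thm:main} includes the two further equivalent conditions of \cite[Thm.~2.10]{Oga1}.
The original proof, like that of an earlier related theorem of Li \cite[Thm.~3.8]{Li}, verifies a universal property by constructing functors on objects and morphisms.
We first pass to $\C/\I$, where the replacements are functorial, and let the universal property of $\C[\bV^{-1}]$ supply the inverse of $\Phi$.
After two short lemmas which define $L$, $R$ and $\Phi$, the proof is a calculation with isomorphisms of functors.

The larger saving is in the applications.
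Let $(\S,\V)$ be a cotorsion pair in a triangulated category $\C$, with heart $\H/\W$.

\begin{mainthm}[Corollary \ref{cor:heart}]\label{B}
The heart is the subfactor associated with a gHTCP. In particular $\H/\W\simeq\C[\bV^{-1}]$.
\end{mainthm}

\begin{mainthm}[Theorem \ref{thm:factor}]\label{C}
The class $\bR$ of regular morphisms in $\C/(\S*\V)$ admits a calculus of left and right fractions, and the localization of Theorem \ref{B} is, up to equivalence, the composite
\[
\C\to\C/(\S*\V)\to(\C/(\S*\V))[\bR^{-1}].
\]
If $\S*\V$ is functorially finite, then $\C/(\S*\V)$ is preabelian.
\end{mainthm}

In \cite{Oga1} these two theorems rest on Abe-Nakaoka's isomorphism $LR\cong RL$ and cohomological functor \cite{AN}, on Nakaoka's theorem that the heart is abelian \cite{Nak}, on Liu-Nakaoka's description of the kernel of that functor \cite{LN}, and on Rump's theory of integral categories \cite{Rum}.
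None of these is used here.
The argument starts instead from Lemma \ref{lem:test}: a morphism $f:X\to Y$ factors through $\S*\V$ exactly when all composites $S[-1]\to X\xto{f}Y\to V[1]$ with $S\in\S$ and $V\in\V$ vanish.

Section \ref{sec:pre} lists the standard facts we need.
Theorem \ref{A} is proved in Section \ref{sec:gHTCP}, and Theorems \ref{B} and \ref{C} in Section \ref{sec:heart}.
Section \ref{sec:related} compares the arguments with earlier ones and records the ideas we borrow.

\subsection*{Notation and convention}
Subcategories of $\C$ are full, additive and closed under isomorphisms.
For such an $\X$, we write $[\X]$ for the ideal of morphisms factoring through an object of $\X$, and $\C/\X$ for the quotient by this ideal.
A morphism and its image in a quotient carry the same name.
A functor \emph{inverts} a morphism if it sends it to an isomorphism.
Functors need not be additive.
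As in \cite{Oga1}, categories to be localized are skeletally small.

\section{Preliminary}\label{sec:pre}

\subsection{Extriangulated and triangulated categories}
We refer to \cite[Section 2]{NP} for extriangulated categories.
Such a category has a class of \emph{conflations} $X\xto{f}Y\xto{g}Z$, of which we use only the following properties \cite[Def.~2.10, Prop.~3.3, Cor.~3.5]{NP}.
\begin{itemize}
\item[(E1)] In a conflation, $f$ is a weak kernel of $g$ and $g$ is a weak cokernel of $f$.
\item[(E2)] Split exact sequences are conflations. A conflation is split exact if $f$ is a section or $g$ is a retraction.
\end{itemize}

In a triangulated category the conflations are given by the triangles.
We write $\X*\Y$ for the class of objects $E$ admitting a triangle $X\to E\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$.
This operation is associative.
A commutative square
\begin{equation}\label{eq:square}
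\vcenter{\xymatrix@R=16pt{A\ar[r]^{s'}\ar[d]_{f'}&B\ar[d]^f\\ C\ar[r]^s&D}}
\end{equation}
is \emph{homotopy cartesian} if there is a triangle $A\xto{\binom{s'}{f'}}B\oplus C\xto{(f\ -s)}D\xto{d}A[1]$.
Any pair $(s',f')$, or any pair $(f,s)$, can be completed to such a square, and the square is a weak pushout.
By the octahedral axiom \cite[Lem.~1.4.4]{Nee} there are then triangles
\begin{equation}\label{eq:cones}
C\xto{s}D\xto{g}E\to C[1],\qquad A\xto{s'}B\xto{gf}E\to A[1].
\end{equation}

\subsection{Gabriel-Zisman localization}
The localization $\Loc_\bS:\C\to\C[\bS^{-1}]$ at a class $\bS$ of morphisms inverts $\bS$, and every functor inverting $\bS$ factors through it, uniquely up to isomorphism \cite{GZ}.
Thus $\Loc_\bS$ can be \emph{cancelled}: $F\Loc_\bS\cong G\Loc_\bS$ implies $F\cong G$.
A quotient functor $\C\to\C/\X$ can be cancelled too, being full and bijective on objects.

A \emph{calculus of left and right fractions} for $\bS$ means the following conditions together with their duals.
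\begin{itemize}
\item[(RF1)] $\bS$ contains the identities and is closed under composition.
\item[(RF2)] Any pair $(f,s)$ with common target and $s\in\bS$ fits into a commutative square \eqref{eq:square} with $s'\in\bS$.
\item[(RF3)] If $sf=sg$ with $s\in\bS$, then $fs'=gs'$ for some $s'\in\bS$.
\end{itemize}
A morphism is \emph{regular} if it is monic and epic.
An additive category is \emph{preabelian} if it has kernels and cokernels.

\section{Localization via generalized Hovey twin cotorsion pairs}\label{sec:gHTCP}

\subsection{The functors $L$, $R$ and $\Phi$}
Let $\C$ be an extriangulated category, and let $\S,\T,\U,\V$ be subcategories closed under direct summands.

\begin{definition}[{\cite[Def.~2.1, 2.2]{Oga1}}]
A \emph{$\U$-deflation} of $X$ is a morphism $p$ in a conflation $V\to U\xto{p}X$, with $U\in\U$ and $V\in\V$, through which every morphism from $\U$ to $X$ factors.
The pair $(\U,\V)$ is a \emph{right cotorsion pair} if each object has a $\U$-deflation and every morphism from $\U$ to $\V$ lies in $[\U\cap\V]$.

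Dually, a \emph{$\T$-inflation} of $X$ is a morphism $\iota$ in a conflation $X\xto{\iota}T\to S$, with $T\in\T$ and $S\in\S$, through which every morphism from $X$ to $\T$ factors.
The pair $(\S,\T)$ is a \emph{left cotorsion pair} if each object has a $\T$-inflation and every morphism from $\S$ to $\T$ lies in $[\S\cap\T]$.
\end{definition}

Throughout this section $\P=((\S,\T),(\U,\V))$ consists of a left and a right cotorsion pair such that
\begin{equation}\label{eq:Hov}
\S\subseteq\U,\qquad\V\subseteq\T,\qquad\S\cap\T=\U\cap\V.
\end{equation}
Put $\I:=\U\cap\V$, which equals $\S\cap\V$, and $\Z:=\T\cap\U$.
Let $\pi:\C\to\C/\I$ be the quotient functor.
We write $\udef$ and $\tinf$ for the classes of $\U$-deflations and $\T$-inflations.
The class $\bV$ consists of their members and of the composites $p\iota$ with $p\in\udef$ and $\iota\in\tinf$ (see Remark \ref{rem:V}).
Passing to the opposite category exchanges $\U$ with $\T$ and $\V$ with $\S$.

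For each $X$, choose a $\U$-deflation $p_X:RX\to X$ and a $\T$-inflation $\iota_X:X\to LX$.

\begin{lemma}\label{lem:adjoint}
The following hold in $\C/\I$, as do the dual statements for $L$, $\iota$ and $\T$.
\begin{enumerate}
\item[\textnormal{(1)}] $R$ extends to a right adjoint of the inclusion $\U/\I\to\C/\I$, with counit $p$.
Every $\U$-deflation of $X$ is isomorphic to $p_X$ over $X$.
The functor $R$ inverts $\udef$, and $p_U$ is invertible for $U\in\U$.
\item[\textnormal{(2)}] $\U/\I$ is closed under isomorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $q:U'\to X$ be a $\U$-deflation and $U\in\U$.
All the assertions follow formally once we know that composition with $q$ is a bijection $(\C/\I)(U,U')\to(\C/\I)(U,X)$.
It is surjective by definition.
Suppose that $qf$ equals a composite $U\xto{a}I\xto{b}X$ with $I\in\I$, and write $b=qb'$.
By (E1), $f-b'a$ factors through a morphism from $U$ to $\V$.
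So $f-b'a$ lies in $[\I]$, and hence so does $f$.

(2) If $X$ is isomorphic to $U\in\U$ in $\C/\I$, then $1_X$ factors in $\C$ through $U\oplus I$ for some $I\in\I$, hence through $p_X$.
By (E2), $X$ is a direct summand of $RX$.
\end{proof}

\begin{lemma}\label{lem:descent}
There is a functor $\gamma:\C/\I\to\C[\bV^{-1}]$ with $\Loc_\bV=\gamma\pi$.
\end{lemma}
\begin{proof}
Given $g:X\to Y$ and $X\xto{a}I\xto{b}Y$ with $I\in\I$, we must show $\Loc_\bV(g)=\Loc_\bV(g+ba)$.
After composing with $p_X$, which $\Loc_\bV$ inverts, we may assume $X\in\U$.
The projection $X\oplus I\to X$ is then a $\U$-deflation, so $\Loc_\bV$ identifies its two sections $\binom10$ and $\binom1a$.
Now compose with $(g\ \,b)$.
\end{proof}

We regard $L$ and $R$ as endofunctors of $\C/\I$, and define
\[
\Phi:=\gamma|_{\Z/\I}:\Z/\I\to\C[\bV^{-1}].
\]
This is the functor induced by $\Loc_\bV|_\Z$, as in \cite{Oga1}.
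The functors called $Q_{LR}$ and $Q_{RL}$ there are $LR\pi$ and $RL\pi$.
Since $\pi$ can be cancelled, the condition $Q_{LR}\cong Q_{RL}$ defining a \emph{gHTCP} is condition (i) below.

\subsection{The main theorem}

\begin{theorem}[{\cite[Thm.~2.10]{Oga1}}]\label{thm:main}
The following conditions on $\P$ are equivalent.
\begin{enumerate}
\item[\textnormal{(i)}] $LR\cong RL$.
\item[\textnormal{(ii)}] $R(\T/\I)\subseteq\Z/\I$, and $LR$ inverts $\tinf$.
\item[\textnormal{(iii)}] $L(\U/\I)\subseteq\Z/\I$, and $RL$ inverts $\udef$.
\item[\textnormal{(iv)}] $LR$ and $RL$ take values in $\Z/\I$, and $\Phi$ is an equivalence.
\end{enumerate}
When they hold, $\Loc_\bV\cong\Phi LR\pi$.
\end{theorem}
\begin{proof}
The natural transformations $\gamma\iota$ and $\gamma p$ are invertible, so
\begin{equation}\label{eq:key}
\gamma LR\cong\gamma R\cong\gamma .
\end{equation}
Under (iv), this gives the last assertion.

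(i) $\Rightarrow$ (iv):
The functor $LR$ takes values in $\T/\I$ and inverts $\udef$, while $RL$ takes values in $\U/\I$ and inverts $\tinf$.
As they are isomorphic, each has all four properties, by Lemma \ref{lem:adjoint}(2).
Hence $LR\pi:\C\to\Z/\I$ factors through $\Loc_\bV$, that is, $LR\cong\Psi\gamma$ for some $\Psi:\C[\bV^{-1}]\to\Z/\I$.
Then
\[
\Psi\Phi\cong LR|_{\Z/\I}\cong\id,\qquad \Phi\Psi\Loc_\bV\cong\gamma LR\pi\cong\Loc_\bV,
\]
and cancelling $\Loc_\bV$ gives $\Phi\Psi\cong\id$.

(iv) $\Rightarrow$ (ii):
For $T\in\T$ we have $RT\cong RLT\in\Z/\I$.
By \eqref{eq:key}, $\Phi LR$ inverts $\tinf$.
So does $LR$, because $\Phi$ reflects isomorphisms.

(ii) $\Rightarrow$ (i):
Consider the natural transformations
\[
LR\xto{\ LR\iota\ }LRL\xleftarrow{\ \iota RL\ }RL.
\]
The first is invertible because $LR$ inverts $\tinf$, and the second because $RL$ takes values in $\T/\I$.

Finally, (iii) is dual to (ii), and (i) is self-dual.
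\end{proof}

\section{Application to the heart construction}\label{sec:heart}
Let $\C$ be a triangulated category with a cotorsion pair $(\S,\V)$.
Thus $\S$ and $\V$ are closed under direct summands and extensions, $\C(\S,\V[1])=0$, and each object $X$ has triangles
\[
S^X[-1]\xto{a_X}X\xto{v_X}V^X\to S^X,\qquad
V_X\to S_X\xto{s_X}X\xto{b_X}V_X[1]
\]
with $S^X,S_X\in\S$ and $V^X,V_X\in\V$.
We fix such triangles and put
\begin{gather*}
\W:=\S\cap\V,\qquad\K:=\S*\V,\\
\C^-:=\S[-1]*\W,\qquad\C^+:=\W*\V[1],\qquad\H:=\C^+\cap\C^-.
\end{gather*}
The \emph{heart} is $\H/\W$.
The subcategory $\K$ contains $\S$ and $\V$, and $\C/\K=\C/\add\K$.
Duality exchanges $\S$ with $\V$ and $\C^-$ with $\C^+$, and preserves $\K$.

\subsection{The associated left and right cotorsion pairs}

\begin{lemma}\label{lem:minus}
The following are equivalent for an object $X$.
\begin{enumerate}
\item[\textnormal{(a)}] $X\in\C^-$.
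\item[\textnormal{(b)}] $X\in\S[-1]*\S$.
\item[\textnormal{(c)}] Every morphism from $X$ to $\V$ lies in $[\S]$.
\item[\textnormal{(d)}] $V^X\in\W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Clearly (d) $\Rightarrow$ (a) $\Rightarrow$ (b), and (b) $\Rightarrow$ (c) since $\C(\S[-1],\V)=0$.
Assume (c) and put $b=b_{V^X}$.
Then $bv_X=0$, so $b$ factors through $S^X$ and therefore vanishes.
Hence $V^X$ is a direct summand of $S_{V^X}$.
\end{proof}

\begin{lemma}\label{lem:pair}
The pair $\P=((\S,\C^+),(\C^-,\V))$ consists of a left and a right cotorsion pair satisfying \eqref{eq:Hov}, with $\I=\W$ and $\Z=\H$.
Moreover $R(\C^+/\W)$ and $L(\C^-/\W)$ lie in $\H/\W$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:minus}(c), $\C^-$ is closed under direct summands, contains $\S$, and meets $\V$ in $\W$.
A morphism from $X\in\C^-$ to $\V$ factors through $v_X$, hence lies in $[\W]$ by (d).

For any $X$, put $b=b_{V^X}$ and form a triangle
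\begin{equation}\label{eq:coreflection}
V\to RX\xto{p_X}X\xto{bv_X}V[1],\qquad V=V_{V^X}.
\end{equation}
The octahedral axiom for $bv_X$ makes $RX$ an extension of $S_{V^X}$ by $S^X[-1]$, so $RX\in\S[-1]*\S=\C^-$.
For $u:U\to X$ with $U\in\C^-$, we have $v_Xu\in[\S]$ by (c).
Hence $bv_Xu=0$ and $u$ factors through $p_X$.
So $p_X$ is a $\C^-$-deflation.
If $X\in\C^+$, then $RX\in\V*\V*\V[1]=\C^+$ by the dual of (b).
The remaining assertions are dual.
\end{proof}

\subsection{Regular morphisms modulo $\S*\V$}

\begin{lemma}\label{lem:test}
The following are equivalent for $f:X\to Y$.
\begin{enumerate}
\item[\textnormal{(a)}] $f\in[\K]$.
\item[\textnormal{(b)}] Every composite $S[-1]\to X\xto{f}Y\to V[1]$ with $S\in\S$ and $V\in\V$ is zero.
\item[\textnormal{(c)}] $b_Yfa_X=0$.
\end{enumerate}
Such an $f$ lies in $[\S]$ if $X\in\C^-$, in $[\V]$ if $Y\in\C^+$, and in $[\W]$ if both hold.
\end{lemma}
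\begin{proof}
A morphism from $\S[-1]$ to $\S*\V$ factors through $\S$, which gives (a) $\Rightarrow$ (b).
Clearly (b) $\Rightarrow$ (c).
If (c) holds, then $fa_X=s_Yc$ for some $c:S^X[-1]\to S_Y$.
Complete $(a_X,c)$ to a homotopy cartesian square, with fourth vertex $K$.
Then $f$ factors through $K$, and by \eqref{eq:cones} there is a triangle
\[
S_Y\to K\to V^X\to S_Y[1].
\]
So $K\in\K$.
The last assertion follows from the same triangle, since $V^X\in\W$ if $X\in\C^-$ and $S_Y\in\W$ if $Y\in\C^+$.
\end{proof}

\begin{lemma}\label{lem:epi}
Let $Z[-1]\xto{e}X\xto{f}Y\xto{g}Z$ be a triangle.
In $\C/\K$, the morphism $f$ is epic if and only if $g\in[\K]$, and monic if and only if $e\in[\K]$.
\end{lemma}
\begin{proof}
By duality we treat only the first assertion.
Necessity follows from $gf=0$.
Assume $g\in[\K]$, and let $h:Y\to M$ satisfy $hf\in[\K]$.
Since $b_Zga_Y=0$, we can write $ga_Y=s_Zu$.
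Form a triangle
\[
S[-1]\xto{c}S^Y[-1]\xto{u}S_Z\to S,
\]
in which $S\in\S*\S=\S$.
As $ga_Yc=0$, we have $a_Yc=fa$ for some $a:S[-1]\to X$.
By Lemma \ref{lem:test}, $b_Mha_Yc=b_M(hf)a=0$.
So $b_Mha_Y$ factors through a morphism $S_Z\to V_M[1]$ and is zero.
Hence $h\in[\K]$.
\end{proof}

Let $\bR$ be the class of regular morphisms of $\C/\K$.

\begin{proposition}\label{prop:regular}
\leavevmode
\begin{enumerate}
\item[\textnormal{(1)}] $\bR$ admits a calculus of left and right fractions.
\item[\textnormal{(2)}] If $ts$ and one of $s,t$ belong to $\bR$, so does the other.
\item[\textnormal{(3)}] A morphism of $\H$ which is regular in $\C/\K$ is invertible in $\H/\W$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Conditions (RF1) and (RF3) hold for the regular morphisms of any category.
For (RF2), take $f:B\to D$ and $s:C\to D$ with $s\in\bR$.
Replacing $s$ by $(s\ \,s_D):C\oplus S_D\to D$, which is isomorphic to it in $\C/\K$, we may assume that $s_D$ factors through $s$ in $\C$.
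Form the homotopy cartesian square \eqref{eq:square}.
In \eqref{eq:cones} we have $g\in[\K]$, so $gf\in[\K]$ and $s'$ is epic in $\C/\K$, by Lemma \ref{lem:epi}.

The connecting morphism $d:D\to A[1]$ satisfies $ds_D=0$, so $d[-1]$ factors through $V_D$.
By Lemma \ref{lem:epi}, $\binom{s'}{f'}$ is monic in $\C/\K$.
If $s'x=0$ there, then $sf'x=0$, hence $f'x=0$, hence $x=0$.
Thus $s'\in\bR$.
The other three conditions are dual.

(2) We work in $\C/\K$, and by duality assume $s,ts\in\bR$.
Then $t$ is epic.
If $tx=0$, use (RF2) to write $xs'=sx'$ with $s'\in\bR$.
From $tsx'=0$ we get $x'=0$, so $xs'=0$ and $x=0$.

(3) Let $f:X\to Y$ be such a morphism, with a triangle as in Lemma \ref{lem:epi}.
By Lemmas \ref{lem:epi} and \ref{lem:test}, $e\in[\V]$ and $g$ is a composite $Y\xto{t}S\xto{z}Z$ with $S\in\S$.
Then $e[1]z=0$, so $z=gr$ for some $r:S\to Y$.
Now $g(1-rt)=0$, so $1-rt$ factors through $f$.
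In $\C/\K$, therefore, $f$ is a monic retraction, that is, an isomorphism.
Finally, $\H/\W\to\C/\K$ is fully faithful by the last assertion of Lemma \ref{lem:test}.
\end{proof}

\subsection{The heart as a localization}
By Lemma \ref{lem:pair} we have a functor $\coh:=LR\pi:\C\to\H/\W$.
It is additive, as adjoints between additive categories are.
This is Abe-Nakaoka's cohomological functor, but we need only its definition.
Call a morphism of $\C$ or of $\C/\W$ \emph{$\K$-regular} if its image in $\C/\K$ lies in $\bR$.

\begin{corollary}[{cf.\ \cite[Cor.~3.7]{Oga1}}]\label{cor:heart}
All morphisms in $\bV$ are $\K$-regular, and $\coh$ inverts all $\K$-regular morphisms.
Consequently $\P$ is a gHTCP, $\Phi:\H/\W\to\C[\bV^{-1}]$ is an equivalence, and $\Loc_\bV\cong\Phi\circ\coh$.
\end{corollary}
\begin{proof}
Lemma \ref{lem:epi}, applied to \eqref{eq:coreflection}, shows that $p_X$ is $\K$-regular.
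Dually so is $\iota_X$, and by Lemma \ref{lem:adjoint}(1) so is every member of $\bV$.
By the naturality of $p$ and $\iota$ and Proposition \ref{prop:regular}(2), $R$ and $L$ preserve $\K$-regular morphisms.
Hence $LR$ inverts them, by Proposition \ref{prop:regular}(3).
With Lemma \ref{lem:pair}, this gives condition (ii) of Theorem \ref{thm:main}.
\end{proof}

Let $\varpi:\C\to\C/\K$ be the quotient functor.

\begin{theorem}[{cf.\ \cite[Thm.~3.9]{Oga1}}]\label{thm:factor}
\leavevmode
\begin{enumerate}
\item[\textnormal{(1)}] The class $\bR$ admits a calculus of left and right fractions.
\item[\textnormal{(2)}] There is an equivalence $G:(\C/\K)[\bR^{-1}]\to\H/\W$ with $\coh\cong G\Loc_\bR\varpi$. Hence $\Loc_\bV\cong(\Phi G)\Loc_\bR\varpi$, where $\Phi G$ is an equivalence.
\item[\textnormal{(3)}] If $\K$ is functorially finite, then $\C/\K$ is preabelian.
\end{enumerate}
\end{theorem}
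\begin{proof}
(1) This is Proposition \ref{prop:regular}(1).

(2) We use Corollary \ref{cor:heart}.
The additive functor $\coh$ inverts the $\K$-regular morphisms, among them $0\to K$ for $K\in\K$.
So $\coh\cong G\Loc_\bR\varpi$ for some $G$.
Since $\Loc_\bR\varpi$ inverts $\bV$, also $\Loc_\bR\varpi\cong F\Loc_\bV$ for some $F$.
Then
\[
\Phi GF\Loc_\bV\cong\Phi\circ\coh\cong\Loc_\bV,\qquad
F\Phi G\Loc_\bR\varpi\cong F\Loc_\bV\cong\Loc_\bR\varpi.
\]
By cancellation, $\Phi G$ is quasi-inverse to $F$.
As $\Phi$ is an equivalence, so is $G$.

(3) Let $f:X\to Y$ be a morphism.
Choose a left $\K$-approximation $k:X\to K$ and a triangle
\[
Z[-1]\xto{e}X\xto{\binom fk}Y\oplus K\xto{(g\ g')}Z.
\]
Then $gf\in[\K]$.
If $hf\in[\K]$, then $hf=h'k$ for some $h'$.
So $(h\ \,{-h'})$ factors through $(g\ \,g')$, and $h$ factors through $g$.
Since $v_X$ factors through $k$, we have $v_Xe=0$.
Thus $e[1]$ factors through $S^X$, and $g$ is epic in $\C/\K$ by Lemma \ref{lem:epi} for the rotated triangle.
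So $g$ is a cokernel of $f$ in $\C/\K$.
Kernels are obtained dually.
\end{proof}

\section{Comments on related work}\label{sec:related}
The statements of Theorems \ref{A}, \ref{B} and \ref{C} are Ogawa's, except that he assumes functorial finiteness throughout Theorem \ref{C}.
The heart has since been described by fractions through the localization theory of extriangulated categories; see \cite[Thm.~5.8]{Oga2} and \cite[Thm.~2.5.7]{MNO}.
We therefore claim no novelty for dropping that assumption.

The closest predecessor of Theorem \ref{A} known to us is Li's theorem on localization triples \cite[Thm.~3.8, Rem.~3.9]{Li}.
In our notation, he assumes that $L(\U/\I)$ and $R(\T/\I)$ lie in $\Z/\I$ and localizes at all the morphisms inverted by $LR$.
The adjunctions of Lemma \ref{lem:adjoint}(1) appear in \cite[Rem.~3.5]{Li} and \cite[Lem.~2.3]{Oga1}.
The comparison of two sections in Lemma \ref{lem:descent} is the usual cylinder argument, found in \cite[Lem.~3.7]{Li} and \cite[Ex.~1.6]{Oga1}.
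The zigzag $X\leftarrow RX\to LRX$ behind \eqref{eq:key} occurs in both papers, and our way of using it follows the treatment of functorial replacements in model categories \cite[Section 1.2]{Hov}.
What Section \ref{sec:gHTCP} dispenses with is the presentation of $\Z/\I$ as a localization of $\Z$, the lifting of a comparison morphism $LRX\to RLX$, and the verification of a universal property for $LR\pi$.

In Section \ref{sec:heart}, Lemmas \ref{lem:minus} and \ref{lem:pair} rework material from \cite{Nak,AN,Oga1}, and \eqref{eq:coreflection} is Abe-Nakaoka's coreflection triangle.
Lemma \ref{lem:test} is an elementary counterpart, for morphisms, of the description of the kernel of $\coh$ as $\add(\S*\V)$ in \cite[Cor.~3.8]{LN}.
The criterion of Lemma \ref{lem:epi} goes back to \cite{BM2} for rigid objects.
In \cite[Lem.~3.12]{Oga1} it is deduced from a construction of cokernels.
Lemma \ref{lem:test} lets us prove it first, and the calculus of fractions, the isomorphism $LR\cong RL$ and the cokernels are then derived from it.

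\begin{remark}\label{rem:V}
In \cite{Oga1} the class $\bV$ is written $\udef\circ\tinf$, and the members of $\udef$ and $\tinf$ are treated as belonging to it; see Corollary 2.11 and the proof of Proposition 2.6 there.
We have made this convention explicit, because the composites alone would not suffice.
Take the bounded derived category of finite-dimensional vector spaces over a field $k$, with $(\S,\V)=(D^{\le-1},D^{\ge1})$ and $\P$ as in Lemma \ref{lem:pair}.
If $X\to Z\to Y$ is a $\C^+$-inflation followed by a $\C^-$-deflation, then $Z$ has cohomology only in degree $0$, and $H^1X=0=H^{-1}Y$.
The functor $M\mapsto H^{-1}M\otimes_kH^1M$ thus inverts all such composites.
It vanishes on $\H$ but not on $k[1]\oplus k[-1]$.
So $\H$ would not be dense in the resulting localization.
\end{remark}

\end{document}
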